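\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\oess}{\omega_{ess}}

\title[The essential type of growth-fragmentation semigroups]{On the essential type of growth-fragmentation semigroups and a criterion for spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the essential spectral radius of growth-fragmentation semigroups in weighted $L^1$ spaces. The essential type is the larger of the types of the dynamics confined near zero and near infinity. This gives a necessary and sufficient condition for asynchronous exponential growth in any such space on which the semigroup acts. Under the assumptions of Mokhtar-Kharroubi and Banasiak, the essential radius turns out to be zero. We also treat their open problem on fully singular growth rates in $L^1(\mathbb R_+;(1+x)^\alpha dx)$, disprove their conjecture on fragmentation rates bounded near zero, and reach the critical moment $\alpha=1$, which answers a question of Bernard and Gabriel.
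\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Notation and general assumptions}\mbox{}

Our purpose is to decide exactly when the semigroup $(V(t))_{t\ge0}$ of the growth-fragmentation equation
\begin{equation}\label{GF}
\partial_tu(x,t)+\partial_x[r(x)u(x,t)]+a(x)u(x,t)=\int_x^\infty a(y)b(x,y)u(y,t)\,dy
\end{equation}
has a spectral gap in $X=L^1(\mathbb R_+;w(x)dx)$. The main examples are the moment spaces $X_\alpha$ and $X_{0,\alpha}$, with weights $x^\alpha$ and $(1+x)^\alpha$. Throughout,
\[
r\in C(0,\infty),\quad r>0,\quad \int_1^\infty\frac{d\tau}{r(\tau)}=\infty,\qquad 0\le a\in L^1_{loc}(0,\infty),
\]
and $b\ge0$ is a Borel function that vanishes for $x\ge y$ and satisfies $\int_0^yxb(x,y)dx=y$. The weight $w$ is positive and continuous on $(0,\infty)$, and
\begin{equation}\label{w}
y\mapsto a(y)\int_0^yw(x)b(x,y)\,dx\quad\text{belongs to }L^1_{loc}(0,\infty).
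\end{equation}
As in \cite{MKB}, $r$ is \emph{partly singular} if $\int_0^1d\tau/r(\tau)<\infty$, in which case no flux enters at $x=0$, and \emph{fully singular} otherwise. We put
\[
n_\alpha(y)=\int_0^yx^\alpha b(x,y)dx,\qquad n=n_0,\qquad
q_\alpha(y)=\alpha\frac{r(y)}y+a(y)\Big(\frac{n_\alpha(y)}{y^\alpha}-1\Big).
\]
We write $\varphi\asymp\psi$ if $\varphi/\psi$ lies between two positive constants.

Equation \eqref{GF} describes aggregates of size $x$ that grow at speed $r$ and break at rate $a$ into fragments distributed according to $b$. By $V(t)$ we mean its minimal solution, recalled in Section \ref{char}. We call \eqref{GF} \emph{well posed in $X$} if $\sup_{t\le1}\|V(t)\|_{\mathcal L(X)}<\infty$. Let $\|\cdot\|_{ess}$ be the distance to the compact operators. The type and the essential type are
\[
\omega=\lim_{t\to\infty}t^{-1}\log\|V(t)\|,\qquad \oess=\lim_{t\to\infty}t^{-1}\log\|V(t)\|_{ess},
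\]
so that $r_\sigma(V(t))=e^{\omega t}$ and $r_{ess}(V(t))=e^{\oess t}$ for $t>0$. There is a \emph{spectral gap} if $\oess<\omega$. There is \emph{asynchronous exponential growth} (AEG) if
\[
\|e^{-\lambda t}V(t)-\langle\cdot,\mathbf e\rangle\mathbf f\|_{\mathcal L(X)}=O(e^{-\varepsilon t})
\]
for some $\lambda\in\mathbb R$, $\varepsilon>0$ and strictly positive $\mathbf f\in X$, $\mathbf e\in X^*$. We use the following classical result \cite[Theorem VI.3.5]{EN}.

\begin{theorem}\label{PF}
A positive irreducible $C_0$-semigroup on an $L^1$ space with $\oess<\omega$ has AEG, with $\lambda=\omega$.
\end{theorem}

Many sufficient conditions for a gap are known. Mischler and Scher \cite{MS} and Bernard and Gabriel \cite{BG2} use operator splittings. Mokhtar-Kharroubi and Banasiak \cite{MKB}, whose work is our starting point, combine Desch's theorem with resolvent compactness. For $\alpha$ above a threshold $\widehat\alpha\ge1$, they obtain AEG in $X_{0,\alpha}$ when $r$ is partly singular and $a$ is large at infinity, and in $X_\alpha$ when $r$ is fully singular and $a$ is large at both ends. Lyapunov function methods are developed in \cite{BCGM,CGY,VW}. The abstract Harris-type conditions of \cite{BCGM} are also necessary, and \cite{MS,CGY,VW} cover certain fully singular rates. For bounded $a$, the works \cite{BW,Ber,Cav} study convergence against compactly supported test functions through the Malthus exponent. The closest to our criterion is Bertoin's sufficient condition \cite{Ber}, that the upper limits of $r(x)/x$ at $0$ and $\infty$ be smaller than this exponent. Absence of a gap in the space weighted by the dual eigenfunction is proved, in two regimes, in \cite{BG1,BG2}. To our knowledge, the essential spectral radius has not been determined before.

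\subsection{Main results}
\subsubsection{General weights}\mbox{}

For an open interval $J$, let $V_J$ be the semigroup obtained by discarding every aggregate that leaves $J$, and let $\omega(J)$ be its type in $X$. Define the monotone limits
\[
\omega_0=\lim_{\varepsilon\to0}\omega((0,\varepsilon)),\qquad \omega_\infty=\lim_{R\to\infty}\omega((R,\infty)),
\]
and the Malthus exponent, which does not depend on $w$,
\[
\Lambda=\limsup_{t\to\infty}\frac1t\log\int_1^2V(t)1_{[1,2]}\,dx .
\]
Our main result, Theorem \ref{main}, states that whenever \eqref{GF} is well posed in $X$,
\begin{equation}\label{formula}
\oess=\max\{\omega_0,\omega_\infty\},
\end{equation}
and that AEG holds \emph{if and only if} $\max\{\omega_0,\omega_\infty\}<\Lambda$ and
\begin{equation}\label{irr}
\int_c^\infty\!\!\int_0^ca(y)b(x,y)\,dx\,dy>0\quad\text{for every }c>0.
\end{equation}
No regularity or size condition on $a$ and $b$ is added. Formula \eqref{formula} is of the kind found by Persson \cite{Per} for Schr\"odinger operators and by Wu \cite{Wu} for Markov kernels. Here, however, $V(t)$ is not locally compact, since it contains a transport part. The proof follows the idea of Vidav and Voigt \cite{Vid,Voi} of looking for a compact remainder in a Dyson--Phillips series. We combine it with a splitting whose leading part is triangular, and with a version for $V$ of the pointwise resolvent estimate of \cite{MKB}.

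In Section \ref{ends} we evaluate $\omega_0$ and $\omega_\infty$. In particular, under the assumptions of either main theorem of \cite{MKB}, we get $r_{ess}(V(t))=0$ (Corollary \ref{zero}), where that paper gives $r_{ess}(V(t))<r_\sigma(V(t))$.

\subsubsection{Partly singular growth rates}\mbox{}

The conclusion $r_{ess}(V(t))=0$ extends to the critical space $X_{0,1}$ under an integral condition on $a$ (Theorem \ref{bounded}). This answers a question of \cite{BG2}. When $a\to\infty$ at infinity, there is no semigroup for $\alpha<1$ (Remark \ref{sharp}).

\subsubsection{Fully singular growth rates}\mbox{}

The existence of a gap in $X_{0,\alpha}$ is left open in \cite{MKB}. If $a$ is bounded near zero and $m=\lim_{y\to0}a(y)(n(y)-1)$ exists, we show that $\oess=m$. Hence there is a gap exactly when $m<\Lambda$, which for $r(x)=\rho x$ means $m<\rho$ (Theorem \ref{bounded}). If instead $a\asymp x^{-\gamma}$ near zero and $b\le C/y$, then there is no semigroup for $0<\gamma\le1$, while for $\gamma>1$ there is one and $r_{ess}(V(t))=0$ (Theorem \ref{singular}).

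It is conjectured in \cite{MKB} that there is no gap in $X_\alpha$ when $a$ is bounded near zero. Theorem \ref{Xalpha} gives the correct criterion and a counterexample. The table lists the values of $\oess$, under the assumptions of the theorems just quoted and when the limits exist.
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
&$X_{0,\alpha}$&$X_\alpha$\\\hline
$r$ partly singular&$-\infty$&$\omega_0$, if well posed\\\hline
$r$ fully singular, $a$ bounded near $0$&$\lim_{y\to0}a(n-1)$&$\lim_{y\to0}q_\alpha$\\\hline
$r$ fully singular, $a\asymp x^{-\gamma}$ near $0$&$-\infty$ if $\gamma>1$, ill posed if $\gamma\le1$&$-\infty$ $(\alpha>1)$\\\hline
\end{tabular}
\end{center}
The exponent $\Lambda$ is not explicit in general, and if $q_\alpha$ oscillates at an end we only obtain bounds for the type at that end. Appendix \ref{app} extends \eqref{formula} to measure kernels, such as mitosis, under a non-resonance condition.

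\section{The method of characteristics}\label{char}
\subsection{The minimal semigroup}\mbox{}

Define $y(x,t)$ by $\int_x^{y(x,t)}d\tau/r(\tau)=t$. The transport semigroup is given by
\[
(U(t)f)(y(x,t))=\frac{r(x)}{r(y(x,t))}\,e^{-\int_x^{y(x,t)}a/r}f(x),
\]
and $U(t)f=0$ at points not of the form $y(x,t)$. Let $Bu$ be the right-hand side of \eqref{GF}. For the pairing $\langle f,\psi\rangle=\int f\psi\,dx$, the adjoints are
\[
U^*(t)\psi(x)=e^{-\int_x^{y(x,t)}a/r}\psi(y(x,t)),\qquad B^*\psi(y)=a(y)\int_0^y\psi(x)b(x,y)dx .
\]
With $(S*S')(t)=\int_0^tS(t-s)S'(s)ds$, we set
\[
V=\sum_{j\ge0}V_j,\qquad V_j=U*(BU)^{*j}.
\]
This makes sense on nonnegative measurable functions, with values in $[0,\infty]$, and $\|V(t)\|=\operatorname{ess\,sup}V^*(t)w/w$. Tonelli's theorem gives the semigroup law and the Duhamel formulas $V=U+U*BV=U+V*BU$. It also shows that if $B=\widehat B+\check B$ with positive terms, and $\widehat V$ is built from $\widehat B$, then
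\begin{equation}\label{split}
V=\sum_{j\ge0}\widehat V*(\check B\widehat V)^{*j}.
\end{equation}
When Desch's theorem applies, $V$ is the semigroup of \cite{MKB}, because their Laplace transforms are the same Neumann series. Since fragments are smaller than their parent,
\begin{equation}\label{speed}
f=0\text{ on }(R,\infty)\ \Longrightarrow\ V(t)f=0\text{ on }(y(R,t),\infty).
\end{equation}
Thus $V^*(t)\psi(x)$ depends only on the values of $\psi$ on $(0,y(x,t)]$.

Let $P_J$ be the multiplication by $1_J$. The semigroup $V_J\le V$ is built in the same way from $U_J=P_JUP_J$ and $B_J=P_JBP_J$.

\begin{lemma}\label{C0}
If \eqref{GF} is well posed in $X$, then $V$ is a $C_0$-semigroup on $X$.
\end{lemma}
\begin{proof}
By density it is enough to consider $0\le f\in C_c(0,\infty)$. Then $U(t)f\to f$ uniformly as $t\to0$, with supports in a fixed compact set. Moreover, by \eqref{w},
\[
\|V(t)f-U(t)f\|\le C\int_0^t\|BU(s)f\|ds\le C\int f(x)\int_x^{y(x,t)}\frac{B^*w}{r}\,dy\,dx\to0.\qedhere
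\]
\end{proof}

\subsection{A comparison lemma}\mbox{}

Put $\A_J\psi=r\psi'-a\psi+B_J^*\psi$ on $J$, and $\A=\A_{(0,\infty)}$. Writing $x^\alpha$ also for the power function, we have $\A x^\alpha=q_\alpha x^\alpha$.

\begin{lemma}\label{comp}
Let $\psi\ge0$ be locally absolutely continuous on an open interval $J$.

(i) If $\zeta\ge0$ and $\A_J\psi+\zeta\le\mu\psi$ a.e. on $J$, then
\begin{equation}\label{super}
e^{-\mu t}V_J^*(t)\psi+\int_0^te^{-\mu s}V_J^*(s)\zeta\,ds\le\psi\quad\text{on }J.
\end{equation}
In particular, $\omega(J)\le\mu$ if $\psi\asymp w$ on $J$.

(ii) If $x,y(x,t)\in J$ and $\int_0^tV_J^*(s)(|r\psi'|+a\psi+B_J^*\psi)(x)ds<\infty$, then
\[
V_J^*(\sigma)\psi(x)=\psi(x)+\int_0^\sigma V_J^*(s)\A_J\psi(x)\,ds\qquad(\sigma\le t).
\]
If also $\A_J\psi\ge\mu\psi$, then $V_J^*(t)\psi(x)\ge e^{\mu t}\psi(x)$.
\end{lemma}
\begin{proof}
We drop the index $J$. (i) Differentiating $e^{-\mu s}U^*(s)\psi(x)$ until the characteristic leaves $J$ gives
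\begin{equation}\label{one}
e^{-\mu t}U^*(t)\psi+\int_0^te^{-\mu s}U^*(s)(\zeta+B^*\psi)\,ds\le\psi .
\end{equation}
Let $F_N(t)$ be the left-hand side of \eqref{super} with $V$ replaced by $\sum_{j<N}V_j$. Then $F_0=0$ and
\[
F_{N+1}(t)=e^{-\mu t}U^*(t)\psi+\int_0^te^{-\mu s}U^*(s)[\zeta+B^*F_N(t-s)]\,ds .
\]
So $F_N\le\psi$ by induction, and we let $N\to\infty$.

(ii) By \eqref{speed}, no characteristic involved reaches the right end of $J$. We may therefore insert $U^*(\sigma)\psi=\psi+\int_0^\sigma U^*(s)(r\psi'-a\psi)ds$ into $V_{j+1}^*=V_j^**B^*U^*$, which gives
\[
V_{j+1}^*(\sigma)\psi=\int_0^\sigma V_j^*(s)B^*\psi\,ds+\int_0^\sigma V_{j+1}^*(s)(r\psi'-a\psi)\,ds .
\]
By assumption, these identities can be summed over $j$. The last claim follows by integrating the resulting differential inequality.
\end{proof}

By \eqref{speed}, the integrability required in (ii) holds for a.e. $x$ with $y(x,t)<R$, provided that $V_J$ is locally bounded on $X$ and $|r\psi'|+a\psi+B_J^*\psi\le Cw$ on $J\cap(0,R)$. This is how it is checked below.

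\section{The essential type}

In this section \eqref{GF} is well posed in $X$.

\subsection{A pointwise estimate}

\begin{lemma}\label{point}
For $t>0$ and a compact set $L\subset(0,\infty)$, there is $C$ such that
\[
\int_0^t(V(s)|f|)(x)\,ds\le C\|f\|\quad\text{for a.e. }x\in L\quad(f\in X).
\]
\end{lemma}
\begin{proof}
Let $u=\int_0^tV(s)|f|ds$ and $\bar u=\int_0^{t+1}V(s)|f|ds$. For $0\le\sigma\le1$ we have $U(\sigma)u\le V(\sigma)u\le\bar u$. Hence, for a.e. $(x,\sigma)$,
\[
r(x)u(x)e^{-\int_x^{y(x,1)}a/r}\le r(y(x,\sigma))\,\bar u(y(x,\sigma)).
\]
The integral of the right-hand side over $\sigma\in(0,1)$ equals $\int_x^{y(x,1)}\bar u\,dy$. This is at most $C\|f\|$ for $x\in L$.
\end{proof}

\subsection{Compactness results}

\begin{lemma}\label{compact}
Let $L\subset(0,\infty)$ be compact and $0\le W(s)\le V(s)$, with $W(\cdot)f$ measurable for each $f$. Let $G$ be an integral operator whose kernel $g(x,y)$ vanishes for $y\notin L$ and satisfies $|||g|||:=\iint|g(x,y)|w(x)dxdy<\infty$. Then $(V*GW)(t)$ is compact on $X$.
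\end{lemma}
\begin{proof}
Lemma \ref{point} gives $\|(V*GW)(t)\|\le C|||g|||$. By density we may assume that $g(x,y)=\varphi(x)1_E(y)$, with $\varphi\in X$ and $E\subset L$. Then
\[
(V*GW)(t)f=\int_0^tm_f(s)V(t-s)\varphi\,ds,\qquad m_f(s)=\int_EW(s)f\,dy,
\]
and $\int_0^t|m_f|ds\le C\|f\|$. So the image of the unit ball lies in a multiple of the closed absolutely convex hull of $\{V(s)\varphi;\ 0\le s\le t\}$. This hull is compact by Lemma \ref{C0} and Mazur's theorem.
\end{proof}

\begin{proposition}\label{ess}
Formula \eqref{formula} holds.
\end{proposition}
\begin{proof}
\emph{Lower bound.} Let $J=(R,\infty)$. As $R\to\infty$, $P_J\to0$ strongly, so $\|P_J\mathcal K\|\to0$ for every compact operator $\mathcal K$. Since $P_JV(t)\ge V_J(t)$,
\[
\|V(t)-\mathcal K\|\ge\|V_J(t)\|-\|P_J\mathcal K\|\ge e^{\omega_\infty t}-\|P_J\mathcal K\|.
\]
Thus $\oess\ge\omega_\infty$. Taking $J=(0,\varepsilon)$ gives $\oess\ge\omega_0$.

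\emph{Upper bound.} Fix $0<\varepsilon<R$, and let $I=(0,\varepsilon)$, $K=(\varepsilon,R)$ and $J=(R,\infty)$. Split $B$ into
\[
\widehat B=BP_I+P_JB,\qquad \check B=P_{(0,R)}BP_{(\varepsilon,\infty)}.
\]
With $W=\widehat V*\check B\widehat V$, formula \eqref{split} reads
\begin{equation}\label{three}
V=\widehat V+W+V*\check BW .
\end{equation}
The range of $\check B$ consists of functions vanishing on $J$. By \eqref{speed}, $W(s)f$ then vanishes beyond $y(R,s)$. Hence $\check BW(s)=\check BP_LW(s)$ for $s\le t$, where $L=[\varepsilon,y(R,t)]$. By \eqref{w} and Lemma \ref{compact}, the last term of \eqref{three} is compact.

The ranges of $P_J$ and $P_K+P_J$ are invariant under $U$ and $\widehat B$. So $\widehat V(1)$ is block triangular with respect to $I,K,J$. Its diagonal blocks are $V_I(1)$, $U_K(1)$ and $V_J(1)$, and $U_K(1)$ is nilpotent. Therefore $\|\widehat V(j)\|\le Ce^{\mu j}$ for all $j\in\mathbb N$, whenever $\mu>\max\{\omega(I),\omega(J)\}$.

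Splitting the integral defining $W$ gives $W(t+s)=\widehat V(t)W(s)+W(t)\widehat V(s)$. Hence
\[
W(k)=\sum_{j=0}^{k-1}\widehat V(j)W(1)\widehat V(k-1-j).
\]
As $0\le W(1)\le V(1)$, we obtain $\|V(k)\|_{ess}\le\|\widehat V(k)+W(k)\|\le C(1+k)e^{\mu k}$. Thus $\oess\le\max\{\omega(I),\omega(J)\}$, and we let $\varepsilon\to0$ and $R\to\infty$.
\end{proof}

\subsection{Spectral gap of $(V(t))_{t\ge0}$ in $X$}\mbox{}

Irreducibility conditions like \eqref{irr} appear in \cite{VW,BPS}. It follows from each of the two alternatives assumed in \cite{MKB}.

\begin{lemma}\label{irred}
$V$ is irreducible if and only if \eqref{irr} holds. In that case $\omega>-\infty$.
\end{lemma}
\begin{proof}
If \eqref{irr} fails at $c$, the range of $P_{(c,\infty)}$ is invariant. Conversely, let the range of $P_E$ be a nontrivial invariant ideal. It is invariant under $U\le V$. In the variable $\int_1^xd\tau/r$, $U(t)$ is a translation times a positive factor. So $1_E$ is a.e. nondecreasing, and $E=(c,\infty)$ up to a null set. Invariance under $V_1$ gives $P_{(0,c)}U(\sigma)BU(s)P_{(c,\infty)}=0$ for a.e. $(s,\sigma)$. Hence $P_{(0,c')}BP_{(c'',\infty)}=0$ whenever $c'<c<c''$, and \eqref{irr} fails.

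Assume \eqref{irr} and $\omega=-\infty$. Then $S=\int_0^\infty V(t)dt$ satisfies $\|S^k\|\le C_M M^{-k}$ for every $M>0$, so $r_\sigma(S)=0$. On the other hand, $S^*\ge Q^*B^*Q^*$, where
\[
Q^*\psi(x)=\int_x^\infty e^{-\int_x^ya/r}\psi(y)\frac{dy}{r(y)}.
\]
Let $\chi=1_{[1,2]}$. Since $Q^*\chi>0$ on $(0,2)$, \eqref{irr} shows that $B^*Q^*\chi$ is not null on $(2,\infty)$. So $S^*\chi\ge c\chi$ for some $c>0$, and $r_\sigma(S)\ge c$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let \eqref{GF} be well posed in $X$. Then
\[
r_{ess}(V(t))=e^{t\max\{\omega_0,\omega_\infty\}}\qquad(t>0).
\]
AEG holds if and only if \eqref{irr} holds and $\max\{\omega_0,\omega_\infty\}<\Lambda$, and then $\lambda=\Lambda$. Under \eqref{irr}, AEG is equivalent to a spectral gap, and it holds whenever $\omega_0=\omega_\infty=-\infty$.
\end{theorem}
\begin{proof}
The formula is Proposition \ref{ess}. AEG implies irreducibility, $\Lambda=\lambda=\omega$ and $\oess\le\lambda-\varepsilon$. Conversely, we always have $\Lambda\le\omega$, so $\oess<\Lambda$ gives a gap. Under \eqref{irr}, a gap gives AEG by Lemma \ref{irred} and Theorem \ref{PF}. The last claim follows from $\omega>-\infty$.
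\end{proof}

\section{The types at zero and at infinity}\label{ends}
\subsection{Large fragmentation rates}\mbox{}

Following \cite{MKB}, we say that the sublevel sets of $a$ are \emph{thin} on $J$ if $\int_J1_{\{a<c\}}\,d\tau/r<\infty$ for every $c>0$. This is automatic near zero when $r$ is partly singular.

\begin{proposition}\label{thin}
Let $J_0$ be an interval $(0,\varepsilon)$ or $(R,\infty)$ on which the sublevel sets of $a$ are thin. Suppose that $\psi\in C^1(J_0)$ satisfies, on $J_0$ and for some $\theta\in(0,1)$,
\begin{equation}\label{desch}
\psi\asymp w,\qquad r\psi'\le C\psi,\qquad B_{J_0}^*\psi\le(\theta a+C)\psi .
\end{equation}
Then $\omega_0=-\infty$ or $\omega_\infty=-\infty$, respectively.
\end{proposition}
\begin{proof}
Fix $M>0$. On a smaller neighbourhood $J=(x_0,x_1)$ of the same end, put
\[
G(x)=\int_x^{x_1}e^{\int_x^y(M-a)/r}\frac{dy}{r(y)},\qquad g=\theta(1+MG).
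\]
For $c>M$, let $d=\int_J1_{\{a<c\}}d\tau/r$. Then $\int_x^ya/r\ge c(\int_x^y1/r-d)$, so $G\le e^{cd}/(c-M)$. Choosing first $c$ large and then $J$ small, we get $\theta\le g\le1$. From $rG'=-1+(a-M)G$ we find $rg'=(a-M)g-\theta a$. Hence
\[
\A_J(g\psi)\le(rg'+Cg-ag+\theta a+C)\psi\le(-M+C+C/\theta)\,g\psi .
\]
Lemma \ref{comp}(i) gives $\omega(J)\le-M+C+C/\theta$, and $M$ is arbitrary.
\end{proof}

\begin{corollary}\label{zero}
Let $w\in C^1$ satisfy $rw'\le Cw$ and $B^*w\le(\theta a+C)w$ with $\theta<1$, and let the sublevel sets of $a$ be thin on $(0,\infty)$. Then \eqref{GF} is well posed in $X$ and $r_{ess}(V(t))=0$ for $t>0$. AEG holds if and only if \eqref{irr} does.
\end{corollary}
\begin{proof}
Since $\A w\le2Cw$, well-posedness follows from Lemma \ref{comp}(i). Now apply Proposition \ref{thin} at both ends, and Theorem \ref{main}.
\end{proof}

Both main theorems of \cite{MKB} fall under this corollary. There, $rw'\le Cw$ is the sublinearity of $r$. The bound on $B^*w$ follows from the assumption that $w(y)^{-1}\int_0^yw(x)b(x,y)dx$ is bounded and has upper limit less than $1$ as $a(y)\to\infty$.

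For power weights we use the following condition: there are $p,\delta\in(0,1)$ with
\begin{equation}\label{K}
\int_0^{py}xb(x,y)\,dx\ge\delta y\quad\text{for large }y .
\end{equation}
It holds for every homogeneous kernel $b=y^{-1}h(x/y)$. It implies
\begin{equation}\label{theta}
n_\alpha(y)\le\theta_\alpha y^\alpha,\qquad\theta_\alpha:=1-\delta(1-p^{\alpha-1})<1\qquad(\alpha>1).
\end{equation}
We say that $(H_\alpha)$ holds if \eqref{K} is satisfied and either
\begin{itemize}
\item $\alpha>1$ and the sublevel sets of $a$ are thin on $(1,\infty)$, or
\item $\alpha=1$ and $a\ge a_*$ at infinity, with $a_*>0$ nondecreasing and $\int^\infty\frac{dy}{ya_*(y)}<\infty$.
\end{itemize}

\begin{proposition}\label{infty}
If $(H_\alpha)$ holds, and $w\asymp x^\alpha$ and $r\le Cx$ at infinity, then $\omega_\infty=-\infty$.
\end{proposition}
\begin{proof}
For $\alpha>1$, use Proposition \ref{thin} with $\psi=x^\alpha$. Let $\alpha=1$ and $M>0$. Take $R$ so large that the assumptions hold on $(pR,\infty)$, that $a_*(R)\ge M$, and that
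\[
g(y):=1+M\int_{pR}^{\max\{y,pR\}}\frac{dx}{xa_*(x)}\le2 .
\]
Let $\psi=xg$. For $y>R$ we have $r\psi'\le3Cy$ and $g(y)-g(py)\ge M\log(1/p)/a_*(y)$. So, by \eqref{K},
\[
\A\psi(y)=r\psi'-a(y)\int_0^y(g(y)-g(x))xb(x,y)dx\le\big(3C-\delta M\log(1/p)\big)y .
\]
Since $y\le\psi(y)\le2y$ and $M$ is arbitrary, Lemma \ref{comp}(i) ends the proof.
\end{proof}

\subsection{Moderate fragmentation rates}

\begin{proposition}\label{values}
Let $w\asymp x^\alpha$ near the end under consideration.

(i) The type at that end is at most the upper limit of $q_\alpha$ there.

(ii) If $r$ is fully singular and $\alpha r/y$, $a$ and $an_\alpha/y^\alpha$ are bounded near zero, then $\omega_0\ge\liminf_{y\to0}q_\alpha$.

(iii) Suppose that, at infinity, $r=O(y)$, $a=O(\log y)$, $n_\beta=O(y^\beta)$ for some $\beta<\alpha$, and $q_\alpha\to q<\infty$. Then $\omega_\infty=q$.
\end{proposition}
\begin{proof}
(i) This is Lemma \ref{comp}(i), as $\A_Jx^\alpha\le q_\alpha x^\alpha$.

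(ii) On $I=(0,\varepsilon)$ we have $\A_Ix^\alpha=q_\alpha x^\alpha$. Given $t$, full singularity gives $y(x,t)<\varepsilon$ for all small $x$. For such $x$, Lemma \ref{comp}(ii) yields $V_I^*(t)x^\alpha\ge e^{t\inf_Iq_\alpha}x^\alpha$. So $\omega(I)\ge\inf_Iq_\alpha$.

(iii) By (i) we may assume that $q$ is finite. Let $\mu<q$, let $J=(R,\infty)$ with $R\ge e$ large, and put $\psi=x^\alpha/\log x$. For $R<x<y$ and $\ell=\log(y/x)$,
\[
\frac1{\log x}-\frac1{\log y}\le\frac{\ell(1+\ell)}{\log^2y}\le\frac{C(y/x)^{\alpha-\beta}}{\log^2y}.
\]
Consequently, on $J$,
\[
\A_J\psi\le q_\alpha\psi+\frac{Ca\,y^{\alpha-\beta}n_\beta}{\log^2y}\le C\psi,\qquad
\A_Jx^\alpha\ge q_\alpha y^\alpha-aR^{\alpha-\beta}n_\beta\ge\mu y^\alpha-C\psi .
\]
The two parts of Lemma \ref{comp} give $V_J^*(t)\psi\le e^{Ct}\psi$ and then $V_J^*(t)x^\alpha\ge e^{\mu t}x^\alpha-C_t\psi$. As $\psi=o(x^\alpha)$ at infinity, $\omega(J)\ge\mu$.
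\end{proof}

\section{Moment spaces}
\subsection{Spectral gap in $X_{0,\alpha}$: bounded rates near zero}\mbox{}

In this subsection we assume \eqref{K} and
\begin{equation}\label{std}
r\le C(1+x),\qquad a\text{ and }n\text{ are bounded on }(0,R)\text{ for every }R.
\end{equation}
For $\alpha>1$, the next lemma is essentially the generation theorem of \cite{BL}.

\begin{lemma}\label{gen}
Let either $\alpha>1$ and $n=O(y^\alpha)$ at infinity, or $\alpha=1$ and $n=O(y^\eta)$ at infinity for some $\eta\in[0,1)$. Then \eqref{GF} is well posed in $X_{0,\alpha}$.
\end{lemma}
\begin{proof}
Take $\psi=1+\kappa x^\alpha$ in the first case, and $\psi=1+\kappa x(1-(1+x)^{\eta-1})$ in the second. Then $\psi\asymp w$, $r\psi'\le C_\kappa\psi$ and $B^*\psi-a\psi\le an$. By \eqref{K}, for large $y$, $B^*\psi-a\psi$ is at most $a(n-c\kappa y^\alpha)$, respectively $a(n-c\kappa y^\eta)$, with $c>0$ independent of $\kappa$. For large $\kappa$ this is nonpositive, so $\A\psi\le C\psi$ everywhere. Apply Lemma \ref{comp}(i).
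\end{proof}

\begin{theorem}\label{bounded}
Assume \eqref{std}, $(H_\alpha)$ and the hypothesis of Lemma \ref{gen}, and let $X=X_{0,\alpha}$.

(i) If $r$ is partly singular, then $r_{ess}(V(t))=0$, and AEG holds under \eqref{irr}.

(ii) If $r$ is fully singular, then
\[
\liminf_{y\to0}a(n-1)\le\oess\le\limsup_{y\to0}a(n-1).
\]
Assume also \eqref{irr} and that $m=\lim_{y\to0}a(n-1)$ exists. Then AEG holds if and only if $m<\Lambda$. In particular, it fails if $m\ge\sup r(x)/x$, and it holds if $m<\inf r(x)/x$. It also holds if $m=0$, $\liminf_{x\to0}r(x)/x>0$ and $\liminf_{x\to\infty}a(x)>0$.
\end{theorem}
\begin{proof}
We have $\omega_\infty=-\infty$ by Proposition \ref{infty}. In case (i), Proposition \ref{thin} with $\psi=1$ gives $\omega_0=-\infty$. In case (ii), Proposition \ref{values} applies at zero with exponent $0$, and $q_0=a(n-1)$. So Theorem \ref{main} proves everything but the explicit conditions.

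Since $\A x=r$, Lemma \ref{comp} with $\psi=x$ gives
\begin{equation}\label{mass}
\Lambda\le\sup r(x)/x,\qquad\omega\ge\inf r(x)/x .
\end{equation}
This yields the first two conditions. For the last one, take $\psi=x/(1+x)$, so that
\[
\frac{\A\psi(y)}{\psi(y)}=\frac{r(y)}{y(1+y)}+a(y)\int_0^y\frac{y-x}{1+x}\,\frac{xb(x,y)}y\,dx .
\]
Both terms are nonnegative. The first has a positive lower bound on every $(0,R)$, and the second has one for large $y$, by \eqref{K}. Lemma \ref{comp}(ii) gives $\omega>0=\oess$.
\end{proof}

\begin{remark}\label{sharp}
The assumptions at infinity are close to optimal.

(a) If $a\to\infty$ at infinity, \eqref{GF} is not well posed in $X_{0,\alpha}$ for $0<\alpha<1$. Suppose it were. For each $M$ we have $\A x^2\le-Mx^2+C_M$, so Lemma \ref{comp}(ii) gives $V^*(1)x^2=o(x^2)$ at infinity. It also gives $V^*(1)x\ge x$. With $s=1/(2-\alpha)$, H\"older's inequality leads to the contradiction
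\[
x\le(V^*(1)x^\alpha)^s(V^*(1)x^2)^{1-s}=o(x).
\]

(b) Let $r=x$, $b=2/y$ and $a=\log^\kappa(1+x)$ with $\kappa>0$. For $\kappa>1$, AEG holds in $X_{0,1}$. For $\kappa\le1$, Proposition \ref{values}(iii) and \eqref{mass} give $\omega_\infty=1\ge\Lambda$, so there is no gap.
\end{remark}

\subsection{Spectral gap in $X_{0,\alpha}$: singular rates near zero}

\begin{theorem}\label{singular}
Let $\alpha>1$, $r\le Cx$ and $b(x,y)\le C/y$. Let $a$ be locally bounded on $(0,\infty)$, with sublevel sets thin on $(1,\infty)$, and let $a\asymp x^{-\gamma}$ near zero for some $\gamma>0$. Then \eqref{GF} is well posed in $X_{0,\alpha}$ if and only if $\gamma>1$. In that case $r_{ess}(V(t))=0$, and AEG holds under \eqref{irr}.
\end{theorem}
\begin{proof}
We have $n\le C$ and $\int_{py}^yxb\,dx\le C(1-p)y$. So \eqref{K} and \eqref{theta} hold for all $y>0$, with $\delta=1/2$ and $p$ close to $1$.

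\emph{Step 1: $\gamma\le1$.} Suppose that \eqref{GF} is well posed. As $xa(x)$ is bounded near zero, Lemma \ref{comp}(ii) gives $V^*(1)x\ge x$ for a.e. small $x$. As $q_2\to-\infty$ at zero, Lemma \ref{comp}(i) and \eqref{speed} give $V^*(1)x^2=o(x^2)$ there. The inequality $(V^*(1)x)^2\le V^*(1)1\cdot V^*(1)x^2$ then shows that $V^*(1)1$ is essentially unbounded near zero, a contradiction.

\emph{Step 2: $\gamma>1$, near zero.} Fix $M>0$. Choose $I=(0,\varepsilon)$ so small that, on $I$ and for some $c>0$,
\[
a\ge M+r/x,\qquad \A_Ix^\gamma+Mx^\gamma\le(\gamma C+M)x^\gamma-(1-\theta_\gamma)ax^\gamma\le-c .
\]
Put $N(t,x)=e^{Mt}V_I^*(t)1(x)$. Lemma \ref{comp}(i) gives $\int_0^\infty N(t,z)dt\le z^\gamma/c$. For $x<y$ in $I$, we have $e^{\int_x^y(M-a)/r}\le x/y$, and therefore
\[
e^{\int_x^y(M-a)/r}a(y)b(z,y)\le Cxy^{-\gamma-2}1_{\{z<y\}}\le Cx\max\{x,z\}^{-\gamma-2}.
\]
The last bound does not depend on $y$. So the Duhamel formula $V_I^*=U_I^*+U_I^**B_I^*V_I^*$ gives
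\begin{equation}\label{N}
\begin{split}
N(t,x)&\le1+Cx\int_I\max\{x,z\}^{-\gamma-2}\int_0^tN(t-s,z)\,ds\,dz\\
&\le1+\frac{Cx}c\int_0^\infty\max\{x,z\}^{-\gamma-2}z^\gamma dz\le C_M .
\end{split}
\end{equation}

\emph{Step 3: $\gamma>1$, conclusion.} Apply \eqref{split} with $\widehat B=BP_I$, for which $P_I\widehat V=V_I$. Together with \eqref{N}, this gives
\[
V^*(t)1_I\le C_M+C_M\int_0^tV^*(s)\big(an1_{[\varepsilon,\infty)}\big)ds .
\]
Here $an1_{[\varepsilon,\infty)}\le C_\varepsilon ax^\alpha$. Since $\A x^\alpha+(1-\theta_\alpha)ax^\alpha\le\alpha Cx^\alpha$, Lemma \ref{comp}(i) bounds both $V^*(t)x^\alpha$ and $\int_0^tV^*(s)(ax^\alpha)ds$ by a multiple of $x^\alpha$, for $t\le1$. As $w\asymp1_I+x^\alpha$, the problem is well posed. Finally, \eqref{N} means that $\omega(I)\le-M$. So $\omega_0=-\infty$, and $\omega_\infty=-\infty$ by Proposition \ref{infty}. Apply Theorem \ref{main}.
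\end{proof}

\begin{remark}
In Theorem \ref{singular}, no function $\psi\asymp w$ satisfies $\A\psi\le\mu\psi$, so the usual Lyapunov inequalities are not available. Indeed, we may take $\mu\ge0$. Letting $x\to0$ in \eqref{one} gives $\ell\ge e^{-\mu t}\ell\inf n$ for all $t>0$, where $\ell=\liminf_{x\to0}\psi\in(0,\infty)$. But $\inf n>1$, because \eqref{K} holds for all $y$.
\end{remark}

\subsection{Spectral gap in $X_\alpha$}

\begin{theorem}\label{Xalpha}
Let $\alpha\ge1$, $r\le Cx$, \eqref{irr} and $(H_\alpha)$ hold, and let $a$ be bounded near zero. Then \eqref{GF} is well posed in $X_\alpha$ and
\[
\liminf_{y\to0}q_\alpha\le\oess\le\limsup_{y\to0}q_\alpha .
\]
If $q_\alpha(0^+)$ exists, there is a gap if and only if $q_\alpha(0^+)<\Lambda$. Both cases occur:

(i) there is no gap if $a(0^+)=0$ and $\lim_{x\to0}r(x)/x=\sup r(x)/x$;

(ii) for $r=\min\{x^2,x\}$, $a=x1_{(1,\infty)}$ and $b=2/y$, there is AEG in every $X_\alpha$ with $\alpha\ge1$.
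\end{theorem}
\begin{proof}
We have $q_\alpha\le\alpha C$, so the problem is well posed, and $r$ is fully singular. The general claims follow from Propositions \ref{infty} and \ref{values} and Theorem \ref{main}. In case (i), $q_\alpha(0^+)=\alpha\sup r(x)/x\ge\Lambda$, by Lemma \ref{comp}(i) with $\psi=x$.

In case (ii), the assumptions hold and $\oess=0$. Let $\psi=e^{\mu(1-1/x)}$ on $(0,1)$ and $\psi=1$ on $[1,\infty)$, with $\mu\in(0,1/2)$ so small that $\int_0^1\psi\ge3/4$. On $(0,1)$ we have $\A\psi=\mu\psi$. For $y>1$,
\[
\A\psi(y)=2\int_0^y\psi\,dx-y\ge y-\tfrac12\ge\mu\psi(y).
\]
Since $\psi\le Cx^\alpha$, Lemma \ref{comp}(ii) gives $\omega\ge\mu>0$.
\end{proof}

For $\alpha>1$, example (ii) satisfies every assumption of the theorem of \cite{MKB} in $X_\alpha$, except that $a$ vanishes near zero. It therefore disproves the conjecture made there. Case (i) agrees with the negative result of \cite{BG2} which suggested that conjecture.

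\appendix
\section{Singular fragmentation kernels}\label{app}

Let $\wp$ be a positive measure on $(0,1)$ with $\int z\,\wp(dz)=1$. Replace $b(x,y)dx$ by the image of $\wp$ under $z\mapsto zy$, so that
\[
B^*\psi(y)=a(y)\int\psi(zy)\,\wp(dz).
\]
Mitosis corresponds to $\wp=2\delta_{1/2}$. We assume that
\begin{equation}\label{NR}
\text{for }\wp\text{-a.e. }z,\qquad r(zy)\ne zr(y)\quad\text{for a.e. }y\text{ with }a(y)>0 .
\end{equation}
Some such condition is needed, since mitosis with $r=x$ has periodic asymptotics \cite{BDG}. Related conditions are used in \cite{CGY,VW}.

\begin{proposition}\label{meas}
Under \eqref{NR}, Theorem \ref{main}, the results of Section \ref{ends}, Lemma \ref{gen} and Theorems \ref{bounded} and \ref{Xalpha} remain true for these kernels.
\end{proposition}
\begin{proof}
The existence of a density was used only to apply Lemma \ref{compact} to the last term of \eqref{three}. In $L^1$, weakly compact operators are strictly singular, so adding one does not change the essential spectral radius \cite{Pel,Kato}. Weak compactness also passes to dominated positive operators. It therefore suffices to show that $(V*BP_LV)(t)$ is weakly compact for every compact interval $L$.

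By Lemma \ref{point} and \eqref{w}, the contribution of $z<z_0$ tends to zero in norm as $z_0\to0$. So we may assume that the middle factor $B$ involves only $z\ge z_0$. Then $BP_L=P_{L'}BP_L$ with $L'\supset L$ compact.

Let $U_0(s)$ denote transport along the flow without absorption. Cut $[0,t]$ into intervals $[t_1,t_1+\sigma]$, with $\sigma$ so small that the backward flow from $L'$ stays in a compact subset of $(0,\infty)$ during time $\sigma$. The absorption factors are bounded below on compact sets, and $U\le V$. Hence, for $0\le s\le\sigma$,
\begin{align*}
P_LV(t_1+s)&\le CP_LU_0(s-\sigma)V(t_1+\sigma),\\
V(t-t_1-s)P_{L'}&\le CV(t-t_1)U_0(-s)P_{L'} .
\end{align*}
The corresponding piece of the time integral is thus dominated by
\[
CV(t-t_1)\,\mathcal K\,V(t_1+\sigma),\qquad\mathcal K=\int_0^\sigma U_0(-s)BP_LU_0(s-\sigma)\,ds .
\]
The operator $\mathcal K$ acts between functions supported in a fixed compact set. In the variable $\xi=\int_1^xd\tau/r$, it moves mass from $\xi$ to $\xi-\sigma-D(y,z)$, where $y$ is the size at splitting and $D(y,z)=\int_{zy}^yd\tau/r$. So $\mathcal K$ is dominated by the convolution with the image $\nu$, under $-\sigma-D$, of the finite measure
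\[
1_L(y)1_{[z_0,1)}(z)\frac{a(y)}{r(y)}\,dy\,\wp(dz).
\]
By \eqref{NR}, $\partial_yD=1/r(y)-z/r(zy)$ is nonzero almost everywhere for this measure. Hence $\nu$ has an integrable density. Convolution with such a density is compact between $L^1$ spaces of compact intervals, which ends the proof.
\end{proof}

\begin{remark}
Bernard and Gabriel \cite[Theorem 1.2]{BG2} prove exponential convergence in $X_{0,\alpha}$, for $\alpha$ above a threshold which is at least $1$. They ask whether it holds in the space weighted by the dual eigenfunction, which in their setting is $X_{0,1}$. They assume that $r$ is partly singular, that \eqref{std} holds, that $a\ge cx^{\gamma_0}$ at infinity with $\gamma_0>0$, and that $\wp$ is finite. In addition, either $\wp$ has a density or $r$ is constant, and in the second case \eqref{NR} holds. Theorem \ref{bounded}(i) thus gives $r_{ess}(V(t))=0$ in $X_{0,1}$. Their rescaled semigroup is bounded on $X_{0,1}$, so by density it converges strongly to the Perron projection. Being quasi-compact, it converges exponentially in norm. The answer is therefore affirmative.
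\end{remark}

\end{document}
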